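# The exact dependence of the M-theory phase on the Spin structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute how the phase of the M-theory partition function changes when the Spin structure is shifted by an arbitrary class in $H^1(Y^{11};\mathbb Z_2)$. The change is always a sixteenth root of unity, its $C$-field part is an eighth root of unity, and both orders occur. We give closed formulas for the $C$-field part and for the square of the full change. The remaining sign depends on the metric. On the set of all Spin structures the two corresponding functions are cubic, and we find their third differences. The Rarita-Schwinger contribution is governed by the Rokhlin function, and we prove Finashin's conjecture that this function is cubic in every dimension $8k+3$. Finally, we show that the fourth power of the phase is the lowest one that extends locally to Spin$^c$ manifolds.

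## 1 Introduction and Summary

The index of a Dirac operator on a closed manifold of dimension $4k$ does not see the Spin structure. The eta invariant does, and the phase of the M-theory partition function is built from eta invariants.

Let $Y^{11}$ be a closed Riemannian manifold with Spin structure $\sigma$. Following Witten [W], describe the $C$-field by an $E_8$ bundle with connection, with class $a\in H^4(Y;\mathbb Z)$ and real adjoint bundle $E$. The phase is [DMW]
$$\Phi_\sigma(a)=\exp 2\pi i\left[\tfrac12\overline\eta_\sigma(E)+\tfrac14\overline\eta_\sigma(RS)\right],\qquad RS=TY-3,\tag{1.1}$$
where $\overline\eta=\frac12(\eta+\dim\ker)$. For fixed $\sigma$ the quantum integrand is well defined [W, DMW, FM], and the anomalies cancel even on nonorientable manifolds [FH].

Sati [S] asked how (1.1) changes when $\sigma$ is replaced by $\sigma+\delta$, with $\delta\in H^1(Y;\mathbb Z_2)$, and called the change a *Spin structure anomaly*. His analysis rests on Dahl's theorem [Da] that $\overline\eta$ changes by a half-integer when $\delta$ has an integral lift. It gives no general value for the anomaly, and it does not cover classes without such a lift. For these, half-integrality fails already on $\mathbb RP^{11}$.

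Circle bundles have been studied in detail. The phase for the projectable Spin structure is computed in [DMW]. Zhang [Z] derived Rokhlin congruences from their eta invariants, and Han, Huang, Liu and Zhang [HHLZ] applied these to the M-theory cubic form. We show that circle bundles determine the anomaly on every eleven-manifold.

We use two $\mathbb R/\mathbb Z$-valued functions of the Spin structure,
$$F(\sigma)=\tfrac12\overline\eta_\sigma(2E+RS),\qquad F_C(\sigma)=\tfrac12\overline\eta_\sigma(E-248).$$
Thus $\Phi_\sigma(a)^2=e^{2\pi iF}$ and $\Phi_\sigma(a)/\Phi_\sigma(0)=e^{2\pi iF_C}$, where $0$ denotes the trivial bundle and connection. We write $\Delta_\delta F=F(\sigma+\delta)-F(\sigma)$.

**Outline.** The main points are the following.

1. *The value of the anomaly.* Theorem A gives $\Delta_\delta F$ and $\Delta_\delta F_C$ for all $Y$, $\sigma$, $\delta$ and $a$, in terms of a Spin ten-manifold (section 2.4).

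2. *The order of the anomaly.* Theorem B gives the optimal orders, 16 and 8, and shows how they drop when $\delta$ lifts. The sign of $\Phi_{\sigma+\delta}/\Phi_\sigma$ is not a topological invariant, so Theorem A contains all of the topological information (section 2.5).

3. *All Spin structures at once.* Theorem C shows that $F$ and $F_C$ are cubic and expresses their third differences as cup products on $Y$ (section 3.1).

4. *The Rokhlin function.* Turaev [Tu] proved that this function is cubic in dimension three. Finashin conjectured the same in all dimensions $8k+3$ ([Fi]; see [Da, §1.2]). Theorem D proves the conjecture (section 3.2). We know of no earlier proof for $k\geq1$.

5. *The Spin$^c$ case.* Theorem E determines which powers of the phase extend to Spin$^c$ manifolds (section 4).

All manifolds carrying a phase in this paper are oriented. We do not treat Pin$^+$ structures.

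## 2 M-Theory on Eleven-Dimensional Spin Manifolds

### 2.1 The relative eta invariant

In dimension $8k+3$, a Dirac operator coupled to a real bundle $V$ is quaternionic-linear, so its eigenspaces have even dimension. For the same reason the index on a bounding Spin manifold $Z$ is even. The Atiyah-Patodi-Singer (APS) theorem [APS] therefore gives
$$\tfrac12\overline\eta(V)\equiv\tfrac12\int_Z\widehat A\,\mathrm{ch}V \pmod 1.\tag{2.1}$$

Shifting $\sigma$ by $\delta$ twists the spinors by the flat real line bundle $L_\delta$. Put
$$\tau(\delta;V)=\tfrac12\left[\overline\eta_{\sigma+\delta}(V)-\overline\eta_\sigma(V)\right]=\tfrac12\overline\eta_\sigma\big((L_\delta-1)V\big)\in\mathbb R/\mathbb Z .$$
We need three standard properties.

(i) By (2.1), $\tau$ is a cobordism invariant of $(Y,\sigma,\delta,V)$. In particular it depends on $V$ only through its class in $KO(Y)$.

(ii) $\tau$ is killed by a power of 2. Indeed $(L_\delta-1)^2=-2(L_\delta-1)$, and $L_\delta-1$ is nilpotent in $KO(Y)$.

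(iii) $\tau$ is unchanged if Clifford multiplication by the same real 3-form is added to both operators. Along such a deformation the spectral flow is even, and the local variations of the two eta invariants agree [APS, III].

**The bundles.** Let $\lambda=\frac12p_1$. On $X^{10}$ and $Z^{12}$ we write $RS$ for $TX-2$ and $TZ-4$. Through degree eight,
$$\widehat A=1-\tfrac{\lambda}{12}+\widehat A_8,\qquad \widehat A_8=\tfrac{7\lambda^2-p_2}{1440},$$
$$\mathrm{ch}E=248+60a+6a^2,\qquad \mathrm{ch}RS=8+2\lambda+\tfrac{2\lambda^2-p_2}{6}.$$
Writing $\widehat A\,\mathrm{ch}V=v_0+v_4+v_8+\cdots$, we obtain

| $V$ | $v_0$ | $v_4$ | $v_8$ |
|---|---|---|---|
| $V_C=E-248$ | $0$ | $60a$ | $6a^2-5a\lambda$ |
| $RS$ | $8$ | $\frac43\lambda$ | $248\widehat A_8-\lambda^2$ |
| $V_0=496+RS$ | $504$ | $-40\lambda$ | $744\widehat A_8-\lambda^2$ |

In this notation $\Delta_\delta F_C=\tau(\delta;V_C)$ and $\Delta_\delta F=\tau(\delta;V_0)+2\tau(\delta;V_C)$.

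### 2.2 Spin cobordism and extension to twelve dimensions

The class $\delta$ need not extend over any bounding Spin manifold. However, the complex line bundle $L_\delta\otimes\mathbb C$ always does.

**Lemma 1.** *If $B$ is a finite product of copies of $B\mathrm{Spin}$ and $BE_8$, then $\Omega_{11}^{\rm Spin}(B\times\mathbb CP^\infty)=0$.*

*Proof.* In this range $BE_8$ is $K(\mathbb Z,4)$. Both $K(\mathbb Z,4)$ and $B\mathrm{Spin}$ are 3-connected, have no integral homology in odd degrees up to 11, and have no 2-torsion in $H_8$. Their torsion starts in degree 6, so by the Künneth formula $B$ has the same three properties.

There is a standard splitting [St1]
$$\Omega_{11}^{\rm Spin}(B\times\mathbb CP^\infty)\cong\Omega_{11}^{\rm Spin}(B)\oplus\Omega_9^{{\rm Spin}^c}(B).$$
For $q\leq9$, the group $\Omega_q^{{\rm Spin}^c}$ is zero when $q$ is odd and free when $q$ is even. The second summand therefore vanishes by the Atiyah-Hirzebruch spectral sequence.

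For the first summand, split $B$ stably into smash products of its factors. We have $\Omega_{11}^{\rm Spin}=0$, and $\Omega_{11}^{\rm Spin}(K(\mathbb Z,4))=0$ by Stong [St2]. A smash product of three or more factors is 11-connected. There remain $B\mathrm{Spin}$ and the products of two factors.

For these, the only nonzero $E^2$ term of total degree 11 is $H_{10}(-;\mathbb Z_2)$. The differential $d_2$ leaving it is dual to $Sq^2$. The one entering it is reduction mod 2 followed by the dual of $Sq^2$ [Te], and this reduction is onto because $H_{11}(-;\mathbb Z)=0$. So it suffices to show that
$$H^8\xrightarrow{Sq^2}H^{10}\xrightarrow{Sq^2}H^{12}$$
is exact with $\mathbb Z_2$ coefficients.

- For $B\mathrm{Spin}$, the group $H^{10}$ has basis $w_{10}=Sq^2w_8$ and $w_4w_6$, and $Sq^2(w_4w_6)=w_6^2\neq0$.
- For a smash product with degree four generators $z,z'$, a basis is $Sq^2(zz')$ and $z\,Sq^2z'$, and $Sq^2(z\,Sq^2z')=Sq^2z\,Sq^2z'\neq0$. ∎

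### 2.3 Circle bundles

Let $X^{10}$ be a closed Spin manifold, and let $\mathcal L$ be a complex line bundle on it with $e=c_1(\mathcal L)$. The disk bundle $\mathbb D$ of $\mathcal L^2$ has a Spin structure determined by that of $X$ and by the square root $\mathcal L$. Let $(Y,\sigma)$ be its boundary, and let $\delta$ be the class of the double cover $S(\mathcal L)\to Y$. Then $\sigma+\delta$ is the projectable Spin structure.

For a real bundle $V$ on $X$, let $\mathrm{Ind}_2V$ be the number of positive chirality zero modes mod 2. This is a topological invariant [AS].

The next formula is a form of Zhang's congruence [Z]. We derive it by the mode sum used in [DMW], in order to fix the normalization.

**Lemma 2.** *For $V$ pulled back from $X$,*
$$\tau(\delta;V)=\tfrac12\mathrm{Ind}_2V+\tfrac14\int_X\widehat A\,\mathrm{ch}V\tanh\tfrac e2 .\tag{2.2}$$

*Proof.* Give $Y$ a connection metric with fibers of length $2\pi$. By [AB, §4], the Dirac operator is the sum of a horizontal operator, a vertical operator, and Clifford multiplication by a real 3-form. By (iii) we may drop the last term.

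The spinors decompose into Fourier modes $k$, with $k\in\mathbb Z$ for $\sigma+\delta$ and $k\in\mathbb Z+\frac12$ for $\sigma$. On the $k$th mode, the horizontal operator is the Dirac operator of $X$ coupled to $V\otimes\mathcal L^{2k}$. The vertical operator is $\pm k$ times the chirality, and the two operators anticommute. Nonzero modes on $X$ therefore cancel in pairs in the eta function. The zero modes contribute through their index
$$\int_X\widehat A\,\mathrm{ch}V\,e^{2ke}=\int_X\widehat A\,\mathrm{ch}V\sinh(2ke),$$
which is odd in $k$.

The kernel on $Y$ comes only from $k=0$. It has dimension $2h^+$, where $h^+$ counts the positive chirality zero modes on $X$. Hence the difference of the two reduced eta invariants is
$$h^++\varepsilon\sum_{j=1,3,5}\big[\zeta(-j)-\zeta(-j,\tfrac12)\big]\int_X\widehat A\,\mathrm{ch}V\,\frac{(2e)^j}{j!},$$
where $\varepsilon$ is a universal sign. The three brackets equal $-\frac18$, $\frac1{64}$ and $-\frac1{128}$. Since $\tanh\frac e2=\frac e2-\frac{e^3}{24}+\frac{e^5}{240}-\cdots$, this is (2.2) up to the sign of the integral.

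To fix that sign, give $\mathcal L$ a connection over $\mathbb D$ which equals the flat connection of $L_\delta\otimes\mathbb C$ near the boundary. Twice its Chern form represents the Thom class. The APS theorem then gives, mod 1,
$$2\tau(\delta;V)\equiv\int_X\widehat A\,\mathrm{ch}V\,\frac{e}{\sinh e}\cdot\frac{\cosh e-1}{2e}=\tfrac12\int_X\widehat A\,\mathrm{ch}V\tanh\tfrac e2 .$$
For $X=\mathbb CP^5$, with $e$ the generator and $V=1$, this equals $\frac1{64}$. Since $\frac1{64}\not\equiv-\frac1{64}$, the sign is determined. ∎

### 2.4 Dependence of the phase on the Spin structure

Now let $(Y,\sigma,\delta,E)$ be arbitrary. By Lemma 1 there is a compact Spin manifold $Z^{12}$ bounding $(Y,\sigma)$ over which the $E_8$ bundle extends, and over which $L_\delta\otimes\mathbb C$ extends to a line bundle $\mathcal L$.

The square $\mathcal L^2$ is canonically trivial on $Y$. Extend this trivialization to a transverse section, with zero set $X^{10}$. Then $X$ is closed and has normal bundle $\mathcal L^2$, so it inherits a Spin structure. On $X$, put
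$$e=c_1(\mathcal L),\qquad f(a)=\mathrm{Ind}_2E,\qquad \kappa(X)=\mathrm{Ind}_2TX .$$

**Theorem A.** *For any such choice of $Z$ and $X$, the following hold in $\mathbb R/\mathbb Z$:*
$$\Delta_\delta F=\tfrac12\kappa(X)+\tfrac18\int_Xe\,(\lambda-2a)(5e^2-\lambda),\tag{2.3}$$
$$\Delta_\delta F_C=\tfrac12f(a)+\tfrac18\int_Xe\,a\,(6a-5\lambda-5e^2).\tag{2.4}$$

Here $\lambda-2a=-2G$, where $G$ is the class of the field strength. The anomaly of $\Phi^2$ is thus affine-linear in the flux, although the action is cubic.

*Proof.* Remove a tubular neighborhood of $X$ from $Z$. On the complement $\mathcal L^2$ is trivialized, so $\mathcal L$ is the complexification of a real line bundle extending $L_\delta$. The complement is therefore a cobordism from $(Y,\sigma,\delta,E)$ to the circle bundle of section 2.3. By (i) and Lemma 2, for each bundle $V$ in the table,
$$\tau(\delta;V)=\tfrac12\mathrm{Ind}_2V+\int_X\Big(\frac{v_8e}{8}-\frac{v_4e^3}{96}+\frac{v_0e^5}{960}\Big).$$
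For $V=V_C$ this is (2.4). For $V=V_0$ it reads
$$\tau(\delta;V_0)=\tfrac12\kappa(X)+\int_X\Big(93\widehat A_8e-\tfrac18\lambda^2e+\tfrac5{12}\lambda e^3+\tfrac{21}{40}e^5\Big).$$

The index $I_j$ of the Dirac operator on $X$ coupled to $\mathcal L^j$ is $\int_X(j\widehat A_8e-\frac{j^3}{72}\lambda e^3+\frac{j^5}{120}e^5)$. Hence
$$95I_1-I_2=\int_X\Big(93\widehat A_8e-\tfrac{29}{24}\lambda e^3+\tfrac{21}{40}e^5\Big)$$
is an integer. Subtracting it leaves
$$\tau(\delta;V_0)=\tfrac12\kappa(X)+\tfrac18\int_X(13\lambda e^3-\lambda^2e).$$

Adding twice (2.4) gives the right side of (2.3) plus $\int_X\lambda e^3+\frac32\int_Xe(a^2-a\lambda)$. It remains to see that the last integral is even. The Wu classes of $X$ in degrees 2 and 4 are $0$ and $\lambda$ mod 2. Thus, mod 2,
$$\int_X\lambda ea=\int_XSq^4(ea)=\int_Xea^2+\int_XSq^2(e^2a)=\int_Xea^2 .\qquad∎$$

**Special case: integral classes.** The proof allows $Z$ to have further boundary components on which $\delta=0$ and $\mathcal L$ is trivialized. If $\delta$ has an integral lift, we may therefore take $Z=Y\times[0,1]$ with $\mathcal L$ trivial. Then $X$ is a hypersurface in $Y$ dual to the lift, and $e=0$. In the setting of [S] the anomaly is thus
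$$\Phi_{\sigma+\delta}/\Phi_\sigma=\pm\,i^{\kappa(X)},\qquad \Delta_\delta F_C=\tfrac12f(a).$$
For $Y=X\times S^1$ this agrees with [DMW, (3.2)].

### 2.5 The order of the anomaly

**Theorem B.** *The ratio $\Phi_{\sigma+\delta}/\Phi_\sigma$ and its $C$-field part $e^{2\pi i\Delta_\delta F_C}$ are roots of unity whose orders divide the numbers below. Each number is attained.*

| Class $\delta$ | $\Phi_{\sigma+\delta}/\Phi_\sigma$ | $C$-field part |
|---|---|---|
| arbitrary | 16 | 8 |
| lifts to $\mathbb Z_4$ | 8 | 4 |
| lifts to $\mathbb Z_8$ (or to $\mathbb Z$) | 4 | 2 |

*Proof.* The first row of bounds is immediate from Theorem A. If $\delta$ lifts to $\mathbb Z_{2^k}$, then $L_\delta\otimes\mathbb C$ is the $2^{k-1}$th power of a line bundle. Extend that bundle over $Z$ by Lemma 1, and let $\mathcal L$ be its $2^{k-1}$th power. Then $e$ is divisible by $2^{k-1}$, which gives the other rows. Examples 1 and 2 attain the bounds. ∎

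Below, $u$ generates $H^4(\mathbb HP^2;\mathbb Z)$, so that $\lambda=u$, $\int u^2=1$ and $\widehat A_8=0$.

**Example 1: Lens spaces.** Take $X=\mathbb HP^2\times S^2$, with $a=u$ and $e$ equal to $2^{k-1}$ times the generator of $H^2$. Then $Y=\mathbb HP^2\times S^3/\mathbb Z_{2^k}$, and $\delta$ lifts to $\mathbb Z_{2^k}$. The mod 2 indices vanish because $(X,a)$ bounds. Hence
$$\Delta_\delta F=\Delta_\delta F_C=2^{k-1}/8 .$$
In particular, on $\mathbb HP^2\times\mathbb RP^3$ the phase changes by a primitive sixteenth root of unity.

**Example 2: The three-torus.** Take $X=\mathbb HP^2\times T^2$, with the periodic Spin structure on $T^2$, and with $a=u$ and $e=0$. Then $Y=\mathbb HP^2\times T^3$ and $\delta$ is integral. The mod 2 indices on $X$ are the parities of the ordinary indices on $\mathbb HP^2$. By the table of section 2.1 these are $-1$ for $RS$ and $1$ for $V_C$. So $\Delta_\delta F=\Delta_\delta F_C=\frac12$.

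**Example 3: A check on $\mathbb RP^{11}$.** Take $X=\mathbb CP^5$ and $a=0$, with $e$ the generator, so that $\lambda=3e^2$. The mod 2 index of a complex bundle is its ordinary index mod 2 [DMW, (3.5)], and $TX$ is stably $6\mathcal L$. So $\kappa=0$, and (2.3) gives $\frac34$.

We can also compute this from the spectrum. The eta invariants of $\mathbb RP^{11}$ are $\pm2^{-6}$ [Ba], so $\tau(\delta;1)=-\tau(\delta;L_\delta)=2^{-7}$. Since $V_0=492+12L_\delta$, we get $480/128\equiv\frac34$.

**The sign depends on the metric.** Take $Y=\mathbb HP^2\times\mathbb RP^3$ with trivial $E$. Use the symmetric metric on $\mathbb HP^2$ and a Berger metric $g_t$ on $\mathbb RP^3$.

By Hitchin [Hi], the Berger metrics on $S^3$ first acquire harmonic spinors at $t=4$, where one eigenvalue of multiplicity two crosses zero. Eigenspaces on $\mathbb RP^3$ have even dimension, so this eigenvalue belongs to exactly one of the two Spin structures. The real number $\rho_t=\overline\eta_{\sigma+\delta}-\overline\eta_\sigma$ of $(\mathbb RP^3,g_t)$ therefore jumps by $\pm2$ at $t=4$.

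The manifold $\mathbb HP^2$ has no untwisted harmonic spinors, and its index with coefficients in the tangent bundle is $-1$. For $t\neq4$ close to 4, the product formula for eta invariants gives $\Phi_{\sigma+\delta}/\Phi_\sigma=e^{\mp2\pi i\rho_t/4}$. This changes sign at $t=4$. So no topological formula can remove the square from (2.3).

## 3 Multiple Spin Structures

### 3.1 The third variation of the phase

The *Rokhlin function* $\mu(\sigma)$ of an eleven-manifold is the signature mod 16 of a bounding Spin manifold. Since $\mathrm{sign}\,Z=8\,\mathrm{Ind}(RS)$ for closed $Z^{12}$, the APS theorem gives
$$\mu=8\overline\eta(RS)-\eta_{\rm sign}\pmod{16},$$
where $\eta_{\rm sign}$ does not depend on $\sigma$.

**Theorem C.** *Let $\delta_1,\delta_2,\delta_3\in H^1(Y;\mathbb Z_2)$. Put $m=\delta_1\delta_2\delta_3$ and $\Theta=m\,Sq^1m+w_4m$, and write $\Delta^3=\Delta_{\delta_1}\Delta_{\delta_2}\Delta_{\delta_3}$. Then*
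$$\Delta^3F=\tfrac12\int_Yw_4\,\Theta,\qquad\Delta^3F_C=\tfrac12\int_Ya\,\Theta,\qquad\Delta^3\mu=8\int_Yw_4^2\,m .$$
*These do not depend on $\sigma$, so all fourth differences vanish.*

*Proof.* Write $L_i=L_{\delta_i}$. The third difference of $\frac12\overline\eta_\sigma(V)$ is $T(V)=\frac12\overline\eta_\sigma(yV)$, where $y=\prod(L_i-1)=U-U'$ and
$$U=L_1+L_2+L_3+L_1L_2L_3,\qquad U'=1+L_1L_2+L_1L_3+L_2L_3 .$$
These are flat bundles pulled back from $B\Gamma$, with $\Gamma=\mathbb Z_2^3$. By (ii), $T(V)$ is killed by a power of 2.

*Step 1: Extension to twelve dimensions.* Multiplying out the Stiefel-Whitney classes gives $w_1(U)=w_1(U')=0$ and
$$w(U)=w(U')+m(\delta_1+\delta_2+\delta_3)=w(U')+Sq^1m .$$
So $y=(U+U')-2U'$ is a difference of two flat Spin bundles, and $w_4(y)=Sq^1m$. By Lemma 1, these two bundles (stabilized) and the $E_8$ bundle extend over a Spin manifold $Z$ bounding $Y$. Choose connections on the two bundles which are flat near the boundary.

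Consider the integral classes $q=\lambda(y)$ and $n=2q^2-p_2(y)$. Then $\mathrm{ch}\,y=2q+\frac n6+c$, where $c$ is a 12-form. By (2.1),
$$T(V)\equiv\int_Z\Big(\tfrac12v_0c+\tfrac1{12}v_4n+v_8q\Big)\pmod1.\tag{3.1}$$

*Step 2: Eliminating $c$.* The Adams operation $\psi^3$ fixes flat real line bundles. So $(\psi^3-1)y$ is zero on $Y$ as a virtual flat bundle. On $Z$, the operation $\psi^3-1$ multiplies the three terms of $\mathrm{ch}\,y$ by $8$, $80$ and $728$. Thus (2.1) gives
$$\int_Z\Big(364c-\tfrac59\lambda n+8\widehat A_8q\Big)\equiv0\pmod1.\tag{3.2}$$
Insert the table of section 2.1 into (3.1). Subtract 27 times (3.2) from $39\,T(V_0)$, and 3 times (3.2) from $273\,T(RS)$. We find, mod 1,
$$\begin{aligned}
T(V_C)&\equiv\int_Z\big[5a\,n+(6a^2-5a\lambda)\,q\big],\\
39\,T(V_0)&\equiv\int_Z\big[-115\lambda\,n+(101\lambda^2-20p_2)\,q\big],\\
273\,T(RS)&\equiv\int_Z\big[32\lambda\,n+(56\lambda^2-47p_2)\,q\big].
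\end{aligned}\tag{3.3}$$

*Step 3: Reduction to the boundary.* Let $\omega$ be $q$ or $n$, and let $z$ be an integral class on $Z$ of complementary degree. Represent the Poincaré dual of $z$ by a relative cycle. Then $\int_Z\omega z$ mod 1 is the value of the Cheeger-Simons character [CS] of $\omega$ on the boundary of that cycle.

On $Y$ this character is flat. It is pulled back from the unique class in $H^*(B\Gamma;\mathbb R/\mathbb Z)$ whose Bockstein is $\omega$. In positive degrees $H^*(B\Gamma;\mathbb Z)$ has exponent 2 and injects into mod 2 cohomology. So that class is $\frac12\nu$, for any mod 2 class $\nu$ with $Sq^1\nu\equiv\omega$.

Mod 2 we have $q\equiv Sq^1m$ and $n\equiv w_4(y)^2=Sq^1(m\,Sq^1m)$. Therefore
$$\int_Zqz\equiv\tfrac12\int_Ymz,\qquad\int_Znz\equiv\tfrac12\int_Ym\,Sq^1m\;z\pmod 1 .$$
Substitute these into (3.3), using $\lambda\equiv w_4$ and $p_2\equiv w_4^2$ mod 2. The right sides have order at most 2 and each $T(V)$ is 2-primary, so the odd factors 39 and 273 can be dropped. Finally,
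$$\Delta^3F_C=T(V_C),\qquad\Delta^3F=T(V_0)+2T(V_C),\qquad\Delta^3\mu=16\,T(RS).\qquad∎$$

**A criterion for maximal order.** For any function of the Spin structure, $\Delta_\delta^3=4\Delta_\delta$. Hence $\Phi_{\sigma+\delta}/\Phi_\sigma$ has order exactly 16 if and only if
$$\int_Y(\delta^7w_4+\delta^3w_4^2)=1 .$$
The $C$-field part has order exactly 8 if and only if $\int_Ya(\delta^7+\delta^3w_4)=1$. These criteria were derived without Theorem A, and they agree with Examples 1 to 3.

**Consequence for the sum over Spin structures.** Let $\delta_1,\dots,\delta_b$ be a basis of $H^1(Y;\mathbb Z_2)$. For a subset $I\subset\{1,\dots,b\}$, Theorem C gives
$$F\Big(\sigma+\sum_{i\in I}\delta_i\Big)=F(\sigma)+\sum_{i}\Delta_{\delta_i}F+\sum_{i<j}\Delta_{\delta_i}\Delta_{\delta_j}F+\sum_{i<j<l}\Delta_{\delta_i}\Delta_{\delta_j}\Delta_{\delta_l}F,$$
with all indices in $I$. The same holds for $F_C$. The relative phases of all $2^b$ Spin structures are thus fixed, up to sign, by $b(b+1)/2$ evaluations of Theorem A and by cup products on $Y$.

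### 3.2 The Rokhlin function in dimension $8k+3$

We use the formula of Miller and Lee [ML], as stated in [Da, §4]. For each $k$ there is a virtual real tensor bundle $\mathcal B$ such that the Hirzebruch $L$-form equals $8\widehat A\,\mathrm{ch}\,\mathcal B$ in degree $8k+4$. The Rokhlin function of a closed Spin manifold $M^{8k+3}$ is
$$\mu(\sigma)=8\overline\eta_\sigma(\mathcal B)-\eta_{\rm sign}\pmod{16}.$$
It equals the signature mod 16 of a bounding Spin manifold whenever there is one.

**Theorem D.** *On every closed Spin manifold of dimension $8k+3$, all fourth differences of $\mu$ vanish.*

*Proof.* We have $\Delta_\delta\mu=16\,\tau(\delta;\mathcal B)$. By (i), $\tau(-;\mathcal B)$ is a homomorphism on the finite 2-group
$$\Pi=\widetilde\Omega^{\rm Spin}_{8k+3}(B\mathbb Z_2)=\pi_{8k+3}(M\mathrm{Spin}\wedge P),\qquad P=\Sigma^\infty\mathbb RP^\infty .$$
We show that this homomorphism is killed by 8, and that a fourth difference is its value on an element of $8\Pi$.

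*Step 1: $8\tau(-;\mathcal B)=0$.* The map $\Omega^{\rm Spin}_{8k+3}\to\Omega^{SO}_{8k+3}$ is injective [St1]. So there is a Spin cobordism $Z$ from $(M,\sigma)$ to $(M,\sigma+\delta)$, and $\Delta_\delta\mu\equiv\mathrm{sign}\,Z$ mod 16.

Glue the two ends of $Z$ to obtain a closed oriented manifold $Z'$ of the same signature. Its middle Wu class has degree $4k+2$, and Wu classes of such degrees vanish on Spin manifolds. So this class is supported on the two-sided hypersurface $M$, and its square is zero. Hence $\mathrm{sign}\,Z'$ is even, which proves the claim.

*Step 2: Fourth differences come from Adams filtration three.* Let $\widetilde M\to M$ be the double cover defined by $\delta_1$. Then $\overline\eta(\widetilde M;V)=\overline\eta(M;V)+\overline\eta(M;L_1V)$. So multiplying the coefficient bundle by $L_1-1$ has the same effect as replacing $[M]$ by $[\widetilde M]-2[M]$.

This operation is induced by the stable map $t-2\epsilon:\Sigma^\infty(B\mathbb Z_2)_+\to S^0$, where $t$ is the transfer and $\epsilon$ is the collapse map. That map is zero in mod 2 homology. Applying it for each of $\delta_1,\delta_2,\delta_3$ shows that
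$$\Delta_\delta\Delta_{\delta_1}\Delta_{\delta_2}\Delta_{\delta_3}\mu=16\,\tau(\xi;\mathcal B)$$
for some $\xi\in\Pi$ of mod 2 Adams filtration at least 3.

*Step 3: Elements of $\Pi$ of Adams filtration at least 3 lie in $8\Pi$.* Let $\mathcal A$ be the mod 2 Steenrod algebra, with subalgebras $\mathcal A_0=\langle Sq^1\rangle$ and $\mathcal A_1=\langle Sq^1,Sq^2\rangle$. By [ABP],
$$H^*(M\mathrm{Spin};\mathbb Z_2)=\mathcal A\otimes_{\mathcal A_1}N,$$
where $N$ is a sum of free modules and of modules $\Sigma^{8j}\mathbb Z_2$ and $\Sigma^{8j+2}\mathcal A_1/\mathcal A_1Sq^3$. We use two standard consequences:

- The $Sq^1$-homology of $N$ lies in degrees divisible by 4.
- $\mathrm{Ext}^s_{\mathcal A_1}(N,\mathbb Z_2)$ vanishes in stem $8k+3$ for $s>0$.

Let $Q$ be the cofiber of the Kahn-Priddy map $P\to S^0$ [KP]. Its use here follows Mahowald [Ma]. The module $H^*Q$ is the suspension of the span of $x^{-1},x,x^2,\dots$, with the usual Steenrod action taken modulo $x^0$. The classes $x^{4i-1}$, $i\geq0$, generate an increasing filtration by $\mathcal A_1$-submodules with quotients $\Sigma^{4i}\mathcal A_1\otimes_{\mathcal A_0}\mathbb Z_2$. After tensoring with $N$, the Ext groups of these quotients are $\mathrm{Ext}_{\mathcal A_0}(\Sigma^{4i}N,\mathbb Z_2)$.

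Call a bigraded $\mathbb Z_2[h_0]$-module *tame* if it is generated in filtration zero, and if its part in positive filtration is $h_0$-torsion free and lies in stems divisible by 4. Each $\mathrm{Ext}_{\mathcal A_0}(\Sigma^{4i}N,\mathbb Z_2)$ is tame, and an extension of tame modules is tame.

An $h_0$-linear map of tame modules that raises filtration and lowers the stem by one is zero. Indeed, it could only be nonzero on a stem $4j+1$. There the source is killed by $h_0$, while the target is torsion free.

This applies first to the connecting maps of the filtration, so the Adams $E_2$ term of $M\mathrm{Spin}\wedge Q$ is tame. It then applies to the Adams differentials, so that spectral sequence collapses.

The map $Q\to\Sigma P$ gives an exact sequence
$$E_2^{s}(M\mathrm{Spin}\wedge Q)\to E_2^{s}(M\mathrm{Spin}\wedge\Sigma P)\to E_2^{s+1}(M\mathrm{Spin}),$$
in which the second map lowers the stem by one. By the vanishing stated above, the first map is onto in stem $8k+4$. So in stem $8k+3$ for $M\mathrm{Spin}\wedge P$, every class of filtration $s$ is $h_0^s$ times a permanent cycle.

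An element of $\Pi$ of filtration $s\geq3$ therefore lies in $2^s\Pi$ modulo higher filtration. Since the filtration of $\Pi$ is finite, induction shows that the element lies in $8\Pi$.

By Steps 2 and 3, $\xi\in8\Pi$. By Step 1, $\tau(\xi;\mathcal B)=0$. ∎

## 4 M-Theory on Eleven-Dimensional Spin$^c$ Manifolds

The Spin$^c$ eta invariants in [S] are evaluated mod $\mathbb Z$, which determines only the fourth power of (1.1). We show that this loss cannot be avoided.

A *local Spin$^c$ extension* of a phase is an isomorphism-invariant function $\Psi$ of a closed Spin$^c$ eleven-manifold with a metric, an $E_8$ connection and a connection on the determinant line. We require two properties.

- It agrees with the given phase on data induced from a Spin structure.
- Along any path of metrics and connections it changes by $\exp2\pi i\int_{Y\times[0,1]}\mathcal P$. Here $\mathcal P$ is a fixed 12-form, polynomial in the Chern-Weil forms of $a$, the $p_i$, and the class $c_1$ of the determinant line.

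**Theorem E.** *The power $\Phi^n$ has a local Spin$^c$ extension if and only if $4\mid n$. The power $(\Phi(a)/\Phi(0))^n$ has one if and only if $n$ is even.*

*Proof.* For these $n$, the exponent is an integral combination of reduced eta invariants. The same combination for the Spin$^c$ Dirac operator is a local extension, by the APS theorem.

Conversely, take $Y=\mathbb HP^2\times T^3$ as in Example 2, and let $\theta\in\mathbb R/\mathbb Z$ be the coordinate on the third circle. Twist the spinors by the flat line bundle with holonomy $e^{\pi is}$ around this circle, for $s\in[0,1]$. This is a path of Spin$^c$ connections from the one induced by $\sigma$ to one isomorphic to that induced by $\sigma+\delta$.

On $Y\times[0,1]$ we have $c_1=\pm ds\wedge d\theta$, so $c_1^2=0$. The polynomial $\mathcal P$ has no term linear in $c_1$, because the other generators have degrees divisible by 4. The terms without $c_1$ are 12-forms pulled back from $Y$, and so vanish. Thus any local extension takes the same value at $\sigma$ and at $\sigma+\delta$.

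By Example 2, however, $\Phi$ changes by $\pm i$ and $\Phi(a)/\Phi(0)$ changes by $-1$. ∎

The factor of two for the $C$-field part matches the one in the Spin$^c$ cubic form of [HHLZ]. Theorem E shows that no local counterterm involving the determinant line can remove it.
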